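\documentclass[12pt,a4paper]{JHEP3}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\newcommand{\non}{\nonumber}
\newcommand{\cA}{{\cal A}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cV}{{\cal V}}
\newcommand{\LEH}{{\cal L}_{\rm EH}}

\title{Stable Self-Tuning of Self-T-Dual Branes at Weak Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}


\abstract{We study codimension-one branes in string-frame gravity
with a covariant, non-local potential for the shifted dilaton. The
smooth self-tuning background known for this theory localises gravity
only at strong coupling, and we show that no potential removes this
defect if the bulk is infinite. We then bound the bulk by two
self-T-dual branes. Every solution, symmetric or not, now obeys a
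global constraint, which excludes de Sitter and anti-de Sitter vacua
to all orders in the loops of brane matter. With fixed couplings,
subject to a single inequality, we find a flat vacuum for every real
value of the brane vacuum energy. It is smooth, it has a finite Planck
mass, and the string coupling can be taken small everywhere. Finally,
we diagonalise the quadratic action around this vacuum and find
neither ghosts nor tachyons. The graviton is the only massless field,
and all other masses obey a lower bound independent of the vacuum
energy.}

\preprint{} \keywords{String Theory and Cosmology}

\begin{document}

\section{Introduction}\setcounter{equation}{0}

In the Randall-Sundrum models \cite{RS}, the brane is flat only if its
tension is matched to the bulk cosmological constant. A bulk scalar
field can relax this condition \cite{ADKS,KSS}, but the resulting
self-tuning backgrounds end on naked singularities. The fine-tuning
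comes back when these are replaced by further branes \cite{FLLN}, and
the difficulty persists for general scalar potentials \cite{CEGH}.

Several ways around it have been explored. Kim, Kyae and Lee obtained
regular flat solutions from a three-form with a non-standard action,
but curved solutions exist alongside them \cite{KKL}. The holographic
models of Charmousis, Kiritsis and Nitti have stable flat vacua, with
a bulk of infinite volume and no massless graviton \cite{CKN}. Lacombe
and Mukohyama found a cuscuton bulk which forces the brane to be flat,
and which allows a regular geometry with finite Planck mass \cite{LM}.
Their field equations leave the warp factor undetermined, and the
stability of the coupled brane-bulk system was left open.

Corradini and Rinaldi (CR) approached the problem through T-duality
\cite{CR}. Using a potential that depends on the shifted dilaton only,
in the covariant form due to Gasperini, Giovannini and Veneziano
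\cite{GGV}, they found a string-frame AdS background which supports a
flat brane of arbitrary tension. It has two dual branches. On one the
string coupling is weak and the Planck mass is infinite, while on the
other the Planck mass is finite and the coupling diverges in the bulk.
Neither backgrounds with curved slices nor perturbations were
analysed.

In this Letter, we show that the same bulk theory admits self-tuning
vacua with both weak coupling and a finite Planck mass. We take a bulk
bounded by two branes which are level sets of the dilaton, and we
couple matter to a duality-invariant metric. We then establish three
results. First, every maximally symmetric vacuum is flat, whatever the
potential and the quantum effective action of the brane matter.
Second, in an explicit model such a vacuum exists, and is regular, for
every value of the vacuum energy. Third, it is linearly stable, and
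its only massless excitation is the graviton. To our knowledge, no
codimension-one model in the literature combines these properties.

The idea of cancelling the vacuum energy through a global constraint
is not ours. Tseytlin proposed it, with a motivation from duality
\cite{Tseytlin}. Our constraint is a higher-dimensional counterpart of
the one in the sequestering mechanism of Kaloper and Padilla
\cite{KP}, and it comes from a similar scaling of the fields. The
closest recent work is by Khoury, Muntz and Padilla \cite{KMP}, who
obtain flat vacua on a circle from a projectable lapse and a form
flux, with matter spread along the extra dimension. Here matter is
confined to a brane, and the bulk contains only the metric and the
dilaton. As in \cite{CR}, the bulk is treated classically, and its
action is non-local.

In Sec.~\ref{bulk} we recall the bulk theory, and we prove that an
infinite bulk cannot localise gravity at weak coupling. In
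Sec.~\ref{junction} we add the branes and derive the global
constraint. The vacua are constructed in Sec.~\ref{vacua}, and their
spectrum is obtained in Sec.~\ref{pert}. We close with a discussion of
the limits of the mechanism. The field equations are derived in the
Appendix.

\section{Bulk geometry and localisation of gravity}
\setcounter{equation}{0}\label{bulk}

Let the bulk have dimension $D=d+1$, with $d\geq 3$. Its action is
that of \cite{CR},
\be\label{Sbulk}
S_{\rm bulk}={1\over 2}\int_{\cal M}d^Dx\sqrt{|g|}\,e^{-2\phi}
\left[R+4(\nabla\phi)^2-V(\cA)\right]~,\qquad \cA=e^{-2\bar\phi}~,
\ee
where the shifted dilaton $\bar\phi$ is defined by \cite{GGV}
\be\label{Adef}
\cA(x)=2\int d^Dy\sqrt{|g|}\,e^{-2\phi}\,|\nabla\phi|\,
\delta(\phi(x)-\phi(y))=\int_{\Sigma(x)}d^dy\sqrt{|h|}\,e^{-2\phi}~.
\ee
Here $\Sigma(x)$ is the level set of $\phi$ through $x$, which we call
a leaf, and $h_{\mu\nu}$ is its induced metric. The definition needs a
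non-zero gradient and leaves of finite volume. We therefore work with
configurations in which $\nabla\phi$ is space-like and nowhere zero,
and the leaves are closed and connected. They can have either
signature. Minkowski space is represented by a flat torus, as
T-duality along all its directions requires in any case, while de
Sitter and anti-de Sitter space are represented by a sphere and by a
compact hyperbolic space.

Consider first the Poincar\'e-invariant backgrounds
\be\label{flat}
ds^2=e^{2\sigma(z)}\eta_{\mu\nu}dx^\mu dx^\nu+dz^2~,\qquad
\phi=\phi(z)~,
\ee
with unit coordinate volume, so that $\cA=e^{d\sigma-2\phi}$.
T-duality acts as $\sigma\rightarrow-\sigma$ at fixed $\cA$. For any
potential, the field equations have the first integral \cite{CR}
\be\label{charge}
\cA\,\sigma'=k~,
\ee
with $k$ a constant and $\sigma'=d\sigma/dz$. This also follows from
Eq.~(\ref{flow}) below. The effective Planck mass is given by
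\be\label{Mp0}
M_P^{d-2}=\int dz\,e^{(d-2)\sigma-2\phi}=\int dz\,\cA\,e^{-2\sigma}~.
\ee

The CR background has constant $\cA$. The integral converges when
$\sigma$ grows away from the brane, but then $\phi$ grows without
bound.\footnote{This branch is also singular in the Einstein frame,
with metric $e^{-4\phi/(d-1)}g_{MN}$. There the warp factor is
$a\propto e^{-\sigma/(d-1)}$, and the proper distance obeys
$dy\propto a^d\,dz$. Hence $a\propto(y_*-y)^{1/d}$ with $y_*$ finite,
which is the behaviour found in \cite{ADKS,KSS}.} A different
potential cannot help: {\it for any $V$, a solution (\ref{flat}) which
extends over $0\leq z<\infty$ with bounded $e^\phi$ has an infinite
Planck mass}. To show this, we distinguish two cases. If $k\geq 0$,
then $\sigma\geq\sigma(0)$, and the first integrand in Eq.~(\ref{Mp0})
is bounded below by a positive constant. If $k<0$, the inequality
$s^{-1}\geq 2-s$ for $s>0$ gives
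\be
\cA\,e^{-2\sigma}={|k|\over|\sigma'|\,e^{2\sigma}}\geq
|k|\left(2-|\sigma'|\,e^{2\sigma}\right)~.
\ee
As $\sigma$ decreases, the integral of $|\sigma'|e^{2\sigma}$ is at
most $e^{2\sigma(0)}/2$, and $M_P$ diverges again. We are thus led to
a bulk of finite length.

\section{Junction conditions and the global constraint}
\setcounter{equation}{0}\label{junction}

We now let the bulk end on a visible brane $\Sigma_1$ and on a hidden
brane $\Sigma_2$, which can be regarded as the fixed planes of a $Z_2$
orbifold. We require each brane to be a leaf, so that it carries a
definite value $\cA_i$ of the quantity (\ref{Adef}). The dilaton is
then constant along each brane, and this constant is varied in the
action.\footnote{The condition can be imposed by a term
$\int_{\Sigma_i}C_i\wedge d\phi$, with $C_i$ a $(d-1)$-form Lagrange
multiplier. The same device is used in \cite{KPSZ}.} The brane fields
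$\Psi$ couple to the metric
\be\label{htilde}
\tilde h_{\mu\nu}=e^{-4\phi/d}\,h_{\mu\nu}~,\qquad
\sqrt{|\tilde h|}=\sqrt{|h|}\,e^{-2\phi}\equiv\omega~,
\ee
whose total volume is $\cA_1$. The complete action is
\be\label{Stot}
S=S_{\rm bulk}+\sum_{i=1,2}\left[\int_{\Sigma_i}d^dx\,\omega\,
K_{\rm out}-W_i(\cA_i)\right]+\Gamma[\tilde h,\Psi]~,
\ee
where $K_{\rm out}$ is the trace of the extrinsic curvature for the
outward normal. The $W_i$ are brane potentials for the shifted
dilaton, and a linear $W_i$ is an ordinary tension. The functional
$\Gamma$ is arbitrary. In particular, it can be the full quantum
effective action of the brane matter, provided the regulator is also
built from $\tilde h_{\mu\nu}$. A vacuum energy density $\rho$
contributes $-\rho\,\cA_1$ to it.

We choose coordinates such that $\phi=\phi(z)$, with the branes at
$z=0$ and $z=L$, and
\be\label{ADM}
ds^2=N^2dz^2+h_{\mu\nu}(dx^\mu+N^\mu dz)(dx^\nu+N^\nu dz)~.
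\ee
No symmetry is assumed: $N$, $N^\mu$ and $h_{\mu\nu}$ depend on all
the coordinates. With $D_\mu$ and $R_h$ the covariant derivative and
the scalar curvature of a leaf, we define
\be
K_{\mu\nu}={h'_{\mu\nu}-D_\mu N_\nu-D_\nu N_\mu\over 2N}~,\qquad
\Theta={2\phi'\over N}-K~,\qquad
\langle X\rangle={1\over\cA}\int d^dx\,\omega X~.
\ee
The action then takes the form (see the Appendix)
\be\label{SADM}
S={1\over 2}\int dz\,d^dx\,N\omega\left[R_h+\Theta^2-
K_{\mu\nu}K^{\mu\nu}-V(\cA)\right]-W_1-W_2+\Gamma~.
\ee
On the backgrounds (\ref{flat}) we have $\Theta=-\cA'/\cA$,
$K_{\mu\nu}K^{\mu\nu}=d\,\sigma'^{\,2}$ and
$\tilde h_{\mu\nu}=\cA_1^{2/d}\eta_{\mu\nu}$. Each term is therefore
self-T-dual and, unlike in \cite{CR}, the brane matter does not have
to transform.

The main property of this action is that {\it every solution
satisfies}
\be\label{global}
\int_{\cal M}d^Dx\sqrt{|g|}\,e^{-2\phi}R_h=0~,
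\ee
{\it for any $V$, $W_i$ and $\Gamma$}. The proof uses the variation
\be\label{scaling}
h_{\mu\nu}\rightarrow e^{2c(z)}h_{\mu\nu}~,\qquad
\phi\rightarrow\phi+{d\over 2}\,c(z)~,
\ee
at fixed $N$, $N^\mu$ and $\Psi$, where $c$ is an arbitrary small
function on $[0,L]$. It leaves $\omega$, $\cA$, $\Theta$ and
$\tilde h_{\mu\nu}$ unchanged, and hence also $V$, $W_i$ and $\Gamma$.
It multiplies $R_h$ by $e^{-2c}$, and it adds $(c'/N)\delta^\mu_\nu$
to $K^\mu{}_\nu$. To first order,
\be
\delta S=-\int_0^Ldz\,\cA\left[\,c\,\langle NR_h\rangle+
c'\langle K\rangle\right]~.
\ee
This vanishes for all $c$ if and only if
\be\label{flow}
\left(\cA\langle K\rangle\right)'=\cA\,\langle NR_h\rangle~,\qquad
\langle K\rangle\big|_{z=0}=\langle K\rangle\big|_{z=L}=0~,
\ee
and integration over $z$ gives Eq.~(\ref{global}).

The remaining junction conditions come from varying $h_{\mu\nu}$. Let
a dot denote $d/d\cA$, and let
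$T^{\mu\nu}=(2/\omega)\,\delta\Gamma/\delta\tilde h_{\mu\nu}$, with
indices lowered by $\tilde h_{\mu\nu}$. In the Appendix we find
\bea
K^\mu{}_\nu+(\Theta-\dot W_1)\,\delta^\mu_\nu=-T^\mu{}_\nu
&\qquad&{\rm on}~\Sigma_1~,\label{J1}\\
K^\mu{}_\nu+(\Theta+\dot W_2)\,\delta^\mu_\nu=0
&\qquad&{\rm on}~\Sigma_2~.\label{J2}
\eea
We average the trace of Eq.~(\ref{J1}) and use $\langle K\rangle=0$.
The condition splits into
\bea
\langle\Theta\rangle&=&\dot W_1-{1\over d}\langle T\rangle~,
\label{Javg}\\
K^\mu{}_\nu+\left(\Theta-\langle\Theta\rangle\right)\delta^\mu_\nu&=&
-T^\mu{}_\nu+{1\over d}\langle T\rangle\,\delta^\mu_\nu~.\label{Jloc}
\eea
A vacuum energy, $T^\mu{}_\nu=-\rho\,\delta^\mu_\nu$, cancels from the
local condition (\ref{Jloc}). It enters only the single equation
(\ref{Javg}).

\section{Self-tuning vacua}\setcounter{equation}{0}\label{vacua}

A configuration with maximal symmetry along the branes can be written
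as
\be
ds^2=e^{2\sigma(z)}\hat g_{\mu\nu}dx^\mu dx^\nu+dz^2~,\qquad
\hat R_{\mu\nu}=\kappa\,\hat g_{\mu\nu}~.
\ee
Eqs.~(\ref{flow}) become $(\cA\sigma')'=\kappa\,\cA\,e^{-2\sigma}$,
with $\sigma'(0)=\sigma'(L)=0$. The integral of $\cA\,e^{-2\sigma}$ is
positive, so that
\be\label{kappa}
\kappa=0~,\qquad\sigma={\rm const}~.
\ee
Thus {\it there are no de Sitter or anti-de Sitter vacua}, whatever
the volume of $\hat g_{\mu\nu}$. The argument has the form of a
brane-world sum rule \cite{GKL}, in which neither the potential nor
the tensions appear.

We absorb $\sigma$ into the flat metric, whose volume we call $\cV$.
Then $\cA=\cV e^{-2\phi}$, and $\Theta$ reduces to
$u\equiv 2\phi'=-\cA'/\cA$. From now on we take the matter to be in
its vacuum, with finite-size effects neglected, and we write
\be\label{Gamma}
\Gamma=\int_{\Sigma_1}d^dx\sqrt{|\tilde h|}\left[-\rho+
{\tilde r\over 2}\,R(\tilde h)+\ldots\right]~.
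\ee
The curvature terms do not contribute on a flat brane. The bulk
equations (\ref{eqN})-(\ref{eqh}) reduce to
\be\label{ueq}
u^2=-V~,\qquad u'={1\over 2}\,\cA\,\dot V~,
\ee
and the second follows from the first, because $u\neq 0$. We consider
$u>0$, and we set $V=-U(\cA)^2$ with $U>0$. The junction conditions
read
\be\label{match}
U(\cA_1)-\dot W_1(\cA_1)=\rho~,\qquad U(\cA_2)+\dot W_2(\cA_2)=0~.
\ee
These are two equations for the two unknowns $\cA_1$ and $\cA_2$, and
they impose no relation among the couplings. Every root with
$\cA_1>\cA_2$ gives a solution of all the field equations, with
\be\label{quad}
z=\int_{\cA}^{\cA_1}{ds\over s\,U(s)}~,\qquad
L=\int_{\cA_2}^{\cA_1}{ds\over s\,U(s)}~.
\ee
The string-frame metric is flat and the dilaton is smooth on a compact
interval, so the Einstein-frame metric is regular as well. The string
coupling and the Planck mass obey
\be\label{gs}
e^{2\phi}\leq{\cV\over\cA_2}~,\qquad
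M_P^{d-2}=\int_0^Ldz\,e^{-2\phi}+r\,e^{-2\phi(0)}<\infty~,
\ee
where $r=\tilde r\,e^{4\phi(0)/d}$ accounts for the induced Einstein
term \cite{DGP}. The volume $\cV$ is left free by the field equations,
and the whole bulk is weakly coupled whenever $\cV\ll\cA_2$.

We now specialise to an exponential potential, and to a hidden brane
of negative tension,
\be\label{model}
V=-m^2\left({\cA_0\over\cA}\right)^{\beta/2}\propto
-e^{\,\beta\bar\phi}~,\qquad W_2=-\tau\cA~,
\ee
with $m,\cA_0,\tau>0$ and $\beta\neq 0$. Eq.~(\ref{J2}) gives
$u(L)=\tau$, so there are no vacua with $u<0$, and
$\cA_2=\cA_0(m/\tau)^{4/\beta}$. From $u'=\beta u^2/4$ we obtain
\be\label{profile}
\phi(z)=\phi(0)-{2\over\beta}\ln\left(1-{\beta\over 4}\,u_0z\right)~,
\qquad L={4\over\beta}\left({1\over u_0}-{1\over\tau}\right)~,
\ee
where $u_0=U(\cA_1)$. For the two-loop potential, $\beta=4$, this
profile belongs to one of the singular families listed in \cite{CR},
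where it was suggested that a second brane might cut off the
singularity. We see that it can, and that the fine-tuning of
\cite{FLLN} does not come back.

\subsection{No brane potential: $W_1=0$}\label{notW}

Here $u_0=\rho$, and a vacuum exists precisely when $\rho>0$ and
$L>0$, that is for
\be
0<\rho<\tau\quad{\rm if}\quad\beta>0~,\qquad\qquad
\rho>\tau\quad{\rm if}\quad\beta<0~.
\ee
Within these ranges, a change in the vacuum energy is compensated by a
change in the distance between the branes. For $\beta<0$ there is no
upper limit on $\rho$, although the two-derivative action is reliable
only while $u_0$ stays below the string scale.

\subsection{Arbitrary vacuum energy}\label{allrho}

All restrictions on $\rho$ disappear if the visible brane also carries
a potential. We take any $\beta>0$, for instance $\beta=4$, and
\be\label{W1}
W_1=-b\,\sqrt{(\cA-\cA_-)(\cA_+-\cA)}~,\qquad \cA_-<\cA<\cA_+~,
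\ee
with $b>0$. The only condition relating the couplings is the
inequality
\be\label{ineq}
U(\cA_-)<\tau~,
\ee
which means that $\cA_2<\cA_-$. On the interval $(\cA_-,\cA_+)$, the
slope $\dot W_1$ increases from $-\infty$ to $+\infty$, while $U$ is
bounded and decreasing. Hence $U-\dot W_1$ takes every real value
exactly once, and the root $\cA_1$ of Eq.~(\ref{match}) always exceeds
$\cA_2$.

It follows that {\it for every real $\rho$ there is a maximally
symmetric vacuum, and it is unique up to the choice of the flat metric
on the leaves}. Moreover,
\be\label{uniform}
U(\cA_+)<u(z)\leq\tau~,\qquad L<{4\over\beta\,U(\cA_+)}~,\qquad
e^{2\phi}\leq{\cV\over\cA_2}~,
\ee
and none of these bounds involves $\rho$. If $\tau$ is small in string
units, the bulk gradients remain small however large $|\rho|$ is. The
form (\ref{W1}) is not essential, as any smooth convex function with
the same range of slopes would do. It plays the r\^ole of the function
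added outside the space-time integral in \cite{KP}.

\section{Linear perturbations}\setcounter{equation}{0}\label{pert}

We now consider any vacuum of Sec.~\ref{vacua} with $u>0$, for general
$V$ and $W_i$. We truncate (\ref{Gamma}) at two derivatives, with
$r\geq 0$, and we extend the definition of $\beta$ by
\be
\beta(z)={d\ln|V|\over d\bar\phi}={4u'\over u^2}~.
\ee
We will show that {\it if}
\be\label{criterion}
\beta(z)>-{4\over d-1}\qquad{\it on}\quad[0,L]~,
\ee
{\it the spectrum consists of one massless graviton and of two
discrete towers, of spin two and spin zero. All kinetic terms are
positive, and every mass in the towers satisfies}
\be\label{gap}
M^2\geq{d-2\over(d-1)^2}\,u_{\rm min}^2~,\qquad
u_{\rm min}=\min_{[0,L]}u~.
\ee
We will also see that ghosts appear if the inequality
(\ref{criterion}) is reversed at any point.

\subsection{The quadratic action}

By translation invariance, perturbations which are constant on the
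leaves do not mix with the others, and we can treat them exactly. For
$h_{\mu\nu}=h_{\mu\nu}(z)$, with $N=1$ and $N^\mu=0$, Eq.~(\ref{eqh})
makes the traceless part of $\omega K^\mu{}_\nu$ constant, and
Eq.~(\ref{J2}) sets it to zero. Eqs.~(\ref{flow}) give $K=0$. This
sector therefore contains only the vacua already found.

For the other perturbations we write
$h_{\mu\nu}=\eta_{\mu\nu}+\epsilon_{\mu\nu}$ and $N=1+\alpha$, where
$\epsilon_{\mu\nu}$, $\alpha$ and $N_\mu$ have zero mean on each leaf.
In our coordinates the dilaton and the positions of the branes are
unperturbed, so these variables include the brane bending.

The change of $\cA$ is of second order, and it is enough to linearise
$V$ and $W_i$. By Eqs.~(\ref{ueq}), the potential then contributes
$\omega(Nu^2/2-u')$ to the Lagrangian, up to a constant, where $u(z)$
is the background function. By Eqs.~(\ref{match}) and the identity
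$\cA'=-\int d^dx\,N\omega\,\Theta$, the brane potentials and the
vacuum energy contribute
\be
u(L)\cA_2-u(0)\cA_1=\int dz\,(u\cA)'=
\int dz\,d^dx\,\omega\left(u'-uN\Theta\right)~.
\ee
The terms in $u'$ cancel, and to second order we are left with
\be\label{Ssquare}
S={1\over 2}\int dz\,d^dx\,N\omega\left[R_h+(\Theta-u)^2-
K_{\mu\nu}K^{\mu\nu}\right]+{r\over 2}\int_{\Sigma_1}d^dx\,\omega R_h~.
\ee
This action is local, and it does not refer to the size of the torus.
It thus applies also in the limit of infinite volume at fixed
$\phi(z)$, which for the models above is reached by scaling $\cV$,
$\cA_0$ and $\cA_\pm$ together. By the spectrum we mean that of
(\ref{Ssquare}) on Minkowski space.

Let $w=e^{-2\phi}$, so that $w'=-uw$. We denote by
$\cR(\epsilon)=\partial^\mu\partial^\nu\epsilon_{\mu\nu}-
\partial^2\epsilon^\mu{}_\mu$ the linearised curvature, and by
$\LEH(\epsilon)$ the quadratic part of $\sqrt{|h|}R_h$. As
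$\Theta-u=-u\alpha-K$ to first order, we find
\bea\label{S2}
S_2&=&{1\over 2}\int dz\,d^dx\,w\left[\LEH(\epsilon)+
\alpha\,\cR(\epsilon)+(u\alpha+K)^2-K_{\mu\nu}K^{\mu\nu}\right]\non\\
&&+\,{r\over 2}\int d^dx\,w\,\LEH(\epsilon)\Big|_{z=0}~.
\eea

To diagonalise it, we set
\be\label{change}
\alpha=-{d-1\over u}\,\psi'~,\qquad
\epsilon_{\mu\nu}=H_{\mu\nu}+2\psi\,\eta_{\mu\nu}~,\qquad
N_\mu=\cN_\mu+\partial_\mu B~.
\ee
The first relation defines $\psi$ up to a function of $x$, which we
will fix together with $B$. We have
$K_{\mu\nu}=\cK_{\mu\nu}+\psi'\eta_{\mu\nu}-\partial_\mu\partial_\nu B$,
where $2\cK_{\mu\nu}=H'_{\mu\nu}-\partial_\mu\cN_\nu-
\partial_\nu\cN_\mu$, and so $u\alpha+K=\cK+\psi'-\partial^2B$. Up to
total derivatives along the leaves,
\bea
\LEH(\epsilon)&=&\LEH(H)+(d-2)\psi\,\cR(H)+(d-1)(d-2)(\partial\psi)^2~,
\non\\
\alpha\,\cR(\epsilon)&=&\alpha\,\cR(H)+
2(d-1)\,\partial_\mu\alpha\,\partial^\mu\psi~,\label{pieces}\\
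(u\alpha+K)^2-K_{\mu\nu}K^{\mu\nu}&=&\cK^2-\cK_{\mu\nu}\cK^{\mu\nu}+
B\,\cR(H)'-(d-1)\psi'^{\,2}~.\non
\eea
All the mixed terms contain $\cR(H)$. After one integration by parts
in $z$, they cancel in the bulk and on both branes if
\be\label{Beq}
(wB)'=w\left[\alpha+(d-2)\psi\right]~,\qquad
B(0)=r(d-2)\psi(0)~,\qquad B(L)=0~.
\ee

We now introduce two symmetric bilinear forms on functions of $z$,
through
\bea
Q(\psi,\psi)&=&\int_0^Ldz\,w\left[{2(d-1)\over u}\,\psi\psi'-
(d-2)\psi^2\right]-r(d-2)\,w\psi^2\Big|_{z=0}~,\label{Q}\\
P(\psi,\psi)&=&\int_0^Ldz\,w\,\psi'^{\,2}~.\label{P}
\eea
Integrating the first of Eqs.~(\ref{Beq}), we see that $B$ exists, and
is unique, if and only if
\be\label{orth}
Q(1,\psi)=0~.
\ee
Since $Q(1,1)=-(d-2)M_P^{d-2}\neq 0$, this condition fixes the
function of $x$ left free in $\psi$. The change of variables is
therefore invertible. It never involves the inverse of $\partial^2$,
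so it is valid for massless modes too. The action becomes
$S_2=S_H+S_\psi$, with
\bea
S_H&=&{1\over 2}\int d^dx\left\{\int_0^Ldz\,w\left[\LEH(H)+\cK^2-
\cK_{\mu\nu}\cK^{\mu\nu}\right]+r\,w\,\LEH(H)\Big|_{z=0}\right\}~,
\qquad\label{SH}\\
S_\psi&=&-{d-1\over 2}\int d^dx\left[Q(\partial_\mu\psi,
\partial^\mu\psi)+P(\psi,\psi)\right]~.\label{Spsi}
\eea

\subsection{Spin-two modes}

Let $e_n(z)$ be the solutions of
\be
-(we_n')'=M_n^2\,w\,e_n~,\qquad e_n'(0)=-rM_n^2\,e_n(0)~,\qquad
e_n'(L)=0~,
\ee
orthonormal in the positive product
$(e,f)=\int dz\,wef+r\,wef|_{z=0}$. They are complete among functions
with square-integrable derivative, and $P(e_m,e_n)=M_n^2\delta_{mn}$.
The only zero mode is the constant $e_0$, and the $e_n'$ with
$n\geq 1$ are complete among square-integrable functions. We can then
expand $H_{\mu\nu}=\sum_{n\geq 0}H^n_{\mu\nu}e_n$ and
$\cN_\mu=\sum_{n\geq 1}a^n_\mu e_n'$. The $a_\mu^n$ are removed by
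$H^n_{\mu\nu}\rightarrow H^n_{\mu\nu}+\partial_\mu a^n_\nu+
\partial_\nu a^n_\mu$, which leaves $\LEH$ invariant, and we obtain
\be
S_H={1\over 2}\sum_{n\geq 0}\int d^dx\left[\LEH(H^n)-{M_n^2\over 4}
\left(H^n_{\mu\nu}H^{n\,\mu\nu}-(H^{n\,\mu}{}_\mu)^2\right)\right]~.
\ee
This describes a massless graviton, with the Planck mass (\ref{gs}),
and a tower of Fierz-Pauli fields. There are no independent vector
modes.

To bound the masses, let $f=e_n-e_n(0)$ with $n\geq 1$. Since $e_n$ is
orthogonal to constants, $\|f\|^2\equiv\int dz\,wf^2=(f,f)\geq 1$.
Integration by parts and the Cauchy-Schwarz inequality give
\be
u_{\rm min}\|f\|^2\leq-\int_0^Ldz\,w'f^2=
-wf^2\Big|_{z=L}+2\int_0^Ldz\,wff'\leq 2M_n\|f\|~.
\ee
Hence $M_n\geq u_{\rm min}/2$. This implies Eq.~(\ref{gap}), because
$4(d-2)\leq(d-1)^2$.

\subsection{Scalar modes}

By integrating the first term of Eq.~(\ref{Q}) by parts, we find
\bea\label{Qparts}
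Q(\psi,\psi)&=&\int_0^Ldz\,w\left[1+{d-1\over 4}\,\beta\right]\psi^2
+{d-1\over u}\,w\psi^2\Big|_{z=L}\non\\
&&-\left[{d-1\over u}+r(d-2)\right]w\psi^2\Big|_{z=0}~.
\eea
When (\ref{criterion}) holds, $Q$ is positive on non-zero functions
that vanish at $z=0$. Now let $\psi\neq 0$ obey Eq.~(\ref{orth}), and
let $f=\psi-\psi(0)$. Expanding $Q(f,f)$, we obtain
\be
Q(\psi,\psi)=Q(f,f)+(d-2)M_P^{d-2}\,\psi(0)^2>0~.
\ee
Thus there are no ghosts, for any $r\geq 0$, although the hidden brane
has negative tension.

Eq.~(\ref{orth}) excludes the non-zero constants. On the functions
which obey it, $P$ therefore defines a norm equivalent to the usual
Sobolev norm. The form (\ref{Qparts}) contains no derivatives, and it
is compact with respect to this norm. By the spectral theorem, there
is a basis $\psi_n$ with $Q(\psi_m,\psi_n)=\delta_{mn}$ and
$P(\psi_m,\psi_n)=m_n^2\delta_{mn}$, in which (\ref{Spsi}) is a sum of
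Klein-Gordon actions with masses $m_n$. Completing the square in
Eq.~(\ref{Q}) gives
\bea\label{square}
Q(\psi,\psi)&=&{(d-1)^2\over d-2}\int_0^Ldz\,w\,{\psi'^{\,2}\over u^2}
-(d-2)\int_0^Ldz\,w\left[\psi-{d-1\over d-2}\,{\psi'\over u}\right]^2
\non\\&&-\,r(d-2)\,w\psi^2\Big|_{z=0}
~\leq~{(d-1)^2\over(d-2)\,u_{\rm min}^2}\,P(\psi,\psi)~,
\eea
which proves Eq.~(\ref{gap}) for the scalars. In particular, there is
no massless radion or dilaton. The freedom in $\cV$ is a single global
parameter, with no field associated to it.

Conversely, suppose that $\beta<-4/(d-1)$ at some point. Then
(\ref{Qparts}) is negative on all non-zero functions supported in a
small interior interval. Some of them satisfy the single linear
condition (\ref{orth}), and the spectrum contains ghosts.

The constant in Eq.~(\ref{gap}) cannot be improved. For constant $u$
and $r=0$, the function $\psi=\exp[(d-2)uz/(d-1)]$ satisfies
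Eq.~(\ref{orth}) and saturates the inequality (\ref{square}). For
$d=4$ its mass squared is ${8\over 9}(u/2)^2$. This agrees with the
known radion mass of the linear dilaton model with rigid boundary
potentials \cite{LD}, and it provides a check of our quadratic action.

In summary, the vacua of Sec.~\ref{notW} are linearly stable for all
non-zero $\beta>-4/(d-1)$, and those of Sec.~\ref{allrho} are linearly
stable for every real $\rho$. For the latter, in five dimensions,
Eqs.~(\ref{uniform}) and (\ref{gap}) give
\be
M>{\sqrt{2}\over 3}\,U(\cA_+)
\ee
for all massive modes. Brane matter couples to
$H_{\mu\nu}+2\psi\eta_{\mu\nu}$ at $z=0$. At distances much larger
than $1/U(\cA_+)$ only the massless graviton is exchanged, and
linearised gravity on the brane is that of General Relativity.

\section{Discussion}

We have shown that the conflict between weak coupling and localised
gravity found in \cite{CR} affects every infinite Poincar\'e-invariant
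bulk, and that two self-T-dual branes resolve it. In the resulting
model, flat space is the only maximally symmetric vacuum, it exists
for any vacuum energy, and it is linearly stable.

It is useful to see why the usual counting fails. For flat slices, two
branes impose four junction conditions on three free constants, and in
a generic local theory one coupling must be tuned. Here two of the
conditions are $\sigma'(0)=0$ and $\sigma'(L)=0$, and the conservation
law (\ref{charge}) makes them equivalent. The other two fix $\cA_1$
and $\cA_2$. This last step requires an action that is non-linear in
the volume of the leaves. For the same reason the no-go results of
\cite{Weinberg,CEGH}, which assume a local action, do not apply.

The mechanism has definite limits. The functions $V$ and $W_i$, and
the coupling (\ref{htilde}), are compatible with T-duality, but we
have not derived them from string theory. A large and weakly coupled
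Universe needs a very large $\cA_0$, although this number does not
have to be adjusted to $\rho$. Loops of bulk fields produce terms that
are not invariant under (\ref{scaling}), and their vacuum energy is
not cancelled. The same is true of graviton loops in \cite{KP}. Our
stability result is linear, and it neglects terms with more than two
derivatives. Finally, we do not account for the observed dark energy.

Eqs.~(\ref{global}), (\ref{Javg}) and (\ref{Jloc}) hold for
time-dependent matter as well. They provide a starting point for
studying phase transitions on the brane, and for deciding whether the
bouncing cosmologies of \cite{CR} have counterparts in this model.

\appendix

\section{Field equations in the dilaton foliation}

Let $n^M$ be the unit normal to the leaves, pointing towards
increasing $z$, and let $a^M=n^N\nabla_Nn^M$. The Gauss decomposition
reads
\be
R=R_h+K^2-K_{\mu\nu}K^{\mu\nu}-2\nabla_M\left(Kn^M-a^M\right)~.
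\ee
We insert it in Eq.~(\ref{Sbulk}) and integrate the last term by
parts. The surface terms cancel those containing $K_{\rm out}$ in
Eq.~(\ref{Stot}). As $a^M$ is tangent to the leaves, the remainder
adds $-4K\phi'/N$ to the bracket in Eq.~(\ref{Sbulk}). This combines
with $K^2+4\phi'^{\,2}/N^2$ into $\Theta^2$, and Eq.~(\ref{SADM})
follows.

Any allowed configuration can be brought to the form (\ref{ADM}), with
$\phi=\phi(z)$, by a diffeomorphism. We thus obtain all the
gravitational equations by varying $N$, $N^\mu$, $h_{\mu\nu}$ and
$\phi(z)$. Once the equations for $h_{\mu\nu}$ hold, the last
variation is equivalent to (\ref{scaling}), and it gives
Eqs.~(\ref{flow}). Since $\cA$ does not depend on $N$ or $N^\mu$, the
first two variations give
\bea
R_h-\Theta^2+K_{\mu\nu}K^{\mu\nu}-V&=&0~,\label{eqN}\\
D^\mu\left(K_{\mu\nu}+\Theta\,h_{\mu\nu}\right)&=&0~.\label{eqshift}
\eea

To vary $h_{\mu\nu}$, we set $N^\mu=0$ and define
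$X^\mu{}_\nu=h^{\mu\lambda}\delta h_{\lambda\nu}$, with trace $X$.
Then
\be
\delta\omega={\omega X\over 2}~,\quad
\delta\cA={\cA\langle X\rangle\over 2}~,\quad
\delta\Theta=-{X'\over 2N}~,\quad
\delta\left(K_{\mu\nu}K^{\mu\nu}\right)=
{1\over N}K^\mu{}_\nu\,(X^\nu{}_\mu)'~.
\ee
With the standard variation of $\sqrt{|h|}R_h$, and after integration
by parts, the bulk terms yield
\bea\label{eqh}
0&=&{1\over\omega}\left(\omega K^\mu{}_\nu\right)'-NG^\mu{}_\nu+
D^\mu D_\nu N-\delta^\mu_\nu D^2N\non\\
&&+\,\delta^\mu_\nu\left[\Theta'-{N\over 2}\left(\Theta^2+
K_{\lambda\xi}K^{\lambda\xi}+V\right)-
{1\over 2}\langle N\rangle\,\cA\,\dot V\right]~,
\eea
where $G_{\mu\nu}$ is the Einstein tensor of the leaf. On the
backgrounds (\ref{flat}), Eqs.~(\ref{flow}), (\ref{eqN}) and
(\ref{eqh}) reproduce the bulk equations of \cite{CR}. The boundary
terms of the same variation are
\bea
\delta S&=&-{1\over 2}\left[\int d^dx\,\omega\left(K^\mu{}_\nu+
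\Theta\,\delta^\mu_\nu\right)X^\nu{}_\mu\right]_{z=0}^{z=L}\non\\
&&-\,{1\over 2}\sum_{i=1,2}\dot W_i\int_{\Sigma_i}d^dx\,\omega X+
{1\over 2}\int_{\Sigma_1}d^dx\,\omega\,T^\mu{}_\nu X^\nu{}_\mu~,
\eea
and their vanishing gives Eqs.~(\ref{J1}) and (\ref{J2}).

\end{document}
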